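# Crystals for spherical Richardson varieties and a Littlewood–Richardson rule for type D quiver loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a positive tableau rule for the irreducible multiplicities in the coordinate ring of every orbit closure of a type D quiver, in every orientation. It follows from a general theorem about intersections of opposite Borel orbit closures in a class of spherical varieties that includes many symmetric spaces. We prove that these intersections have reduced horospherical degenerations, identify the limits as unions of cones over projected Richardson varieties, and construct crystals that compute their Levi multiplicities.

## 1. Introduction

When a reductive group acts on an affine variety, one would like to count the irreducible constituents of its coordinate ring without cancellation. Price–Stelzer–Yong [PSY] propose a mechanism: degenerate the variety, and find a crystal structure on the standard basis of the limit. They carry this out for Gröbner degenerations of their *bicrystalline* ideals, and name quiver loci as a next target. Cavey–Hardt–Yong [CHY] have since obtained a positive rule for all quiver loci of type A.

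That rule uses the realization of type A loci inside Schubert varieties [KR1]. Type D loci are instead tied to Borel orbits in double Grassmannians and symmetric varieties, by work of Bobiński–Zwara [BZ] and Kinser–Rajchgot [KR2]. To our knowledge, no positive multiplicity rule was known for them. We prove one.

### 1.1. Motivating examples

**Example 1.1 (Three vectors in a plane).** Triples $v_1,v_2,v_3\in\mathbb C^2$ are representations of a $D_4$ quiver. Each minor $p_{ij}=\det(v_i,v_j)$ cuts out an orbit closure. Because
$$p_{23}v_1-p_{13}v_2+p_{12}v_3=0,$$
the three ideals determine three distinct lines in a two-dimensional multiplicity space. So no basis of the polynomial ring is compatible with all of them. Moreover, $\langle p_{13}\rangle$ is the first example of a non-bicrystalline ideal in [PSY].

**Example 1.2 (Involutions).** The symmetric space $GL_{p+q}/(GL_p\times GL_q)$ parametrizes pairs of complementary subspaces. Impose a Borel orbit closure condition relative to the standard flag, and another relative to the opposite flag. The result is an analogue of a Richardson variety. For a reductive group, the same construction gives closures of double Bruhat cells. For $GL_{2n}/Sp_{2n}$, it gives invertible skew-symmetric matrices with northwest and southeast rank conditions.

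### 1.2. The approach

We replace term orders by the filtration by highest weights, whose limit is Popov's horospherical contraction [Po]. This degeneration is equivariant for the whole group. The work lies in showing that the limit is reduced and in identifying it.

The closest precedent is Brion's reduced degeneration of a single multiplicity-free orbit closure [Br1, Br2], which we use. See also [CM] for standard monomials on complete symmetric varieties, and [AP] for spherical products of flag varieties. For two orbit closures a new difficulty appears: their limits can meet improperly, so the limit of the intersection need not be the intersection of the limits.

### 1.3. Summary of results; organization

Section 2 defines *balanced* spherical homogeneous spaces and states two theorems, valid in all Lie types. Theorem 2.4 determines the degeneration of any intersection of opposite Borel orbit closures. Theorem 2.5 turns it into a crystal rule for Levi multiplicities. They are proved in Sections 3 and 4.

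Section 5 makes the rule explicit for varieties of flags with one split step. Section 6 deduces the rule for type D quiver loci (Theorem 6.1). Section 7 contains concluding remarks.

## 2. Spherical Richardson varieties

### 2.1. Notation and preliminaries

We work over $\mathbb C$. Let $G$ be connected reductive, with opposite Borel subgroups $B,B^-$, maximal torus $T$, and Weyl group $W$ with longest element $w_0$.

For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible module and $I_\lambda$ the set of simple roots orthogonal to $\lambda$. Let $P_\lambda\supset B$ and $P^-_\lambda\supset B^-$ be the corresponding parabolic subgroups. Write $W_\lambda$ for their Weyl group, $w_\lambda$ for its longest element, and $W^\lambda$ for the minimal representatives of $W/W_\lambda$. We have $V_\lambda=H^0(G/P_\lambda^-,\mathcal L_\lambda)$.

For $u\le w$, the *projected Richardson variety* $\Pi^u_w\subset G/P^-_\lambda$ is the closure of the image of $BuB^-\cap B^-wB^-$. We use the following facts from [KLS, §§3–4], together with the standard consequences of the Frobenius splitting constructed there.

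- **(R1)** The images of $BuB^-\cap B^-wB^-$, for $u\le w\in W^\lambda$, stratify $G/P_\lambda^-$. For two such pairs, $\Pi^{u'}_{w'}\subset\Pi^u_w$ implies $u\le u'z$ and $w'z\le w$ for some $z\in W_\lambda$.
- **(R2)** Each $\Pi^u_w$ is normal, and unions of these varieties have reduced intersections. For such a union $S$, the map $V_\lambda\to H^0(S,\mathcal L_\lambda)$ is onto and the higher cohomology vanishes.

Let $\mathfrak B(\lambda)$ be the crystal of Lakshmibai–Seshadri paths of shape $\lambda$. Let $\mathfrak B^u_w(\lambda)$ consist of the paths whose successive directions, which are cosets in $W/W_\lambda$, lift to a chain
$$w\ge z_1\ge\dots\ge z_h\ge u$$
in $W$. The sets $\mathfrak B^u_{w_0}(\lambda)$ are the *opposite Demazure crystals*. Write $[\kappa]$ for the straight path to $\kappa$, and use a dot for concatenation. Fix a regular dominant weight $\rho$.

- **(P1)** $H^0(\Pi^u_w,\mathcal L_\lambda)$ and $\mathfrak B^u_w(\lambda)$ have the same character [LL], [KLS, §4].
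- **(P2)** A concatenation of such paths lies in the Cartan component exactly when its directions lift to a decreasing chain [Li]. In particular, $\pi\in\mathfrak B^u_w(\lambda)$ if and only if $[w\rho]\cdot\pi\cdot[u\rho]$ lies in the component of highest weight $\lambda+2\rho$.
- **(P3)** Let $\mathfrak D$ be an opposite Demazure crystal. Its restriction to a Levi subgroup is a disjoint union of opposite Demazure crystals [BMP]. So is $\mathfrak D\cdot[-\mu]$ for dominant $\mu$ [LLM, Jo].

By Deodhar's lemma on lifts, there is a least element $w(\pi)$ with $\pi\in\mathfrak B^e_{w(\pi)}$. It is the minimal representative of the first direction of $\pi$. There is also a greatest element $u(\pi)$ with $\pi\in\mathfrak B^{u(\pi)}_{w(\pi)}$. Put $\Pi(\pi)=\Pi^{u(\pi)}_{w(\pi)}$.

**Lemma 2.1.**

1. *If $s\in W_\lambda$ is simple and $ws<w$, then replacing $(u,w)$ by $(\min(u,us),ws)$ changes neither $\Pi^u_w$ nor $\mathfrak B^u_w$.*
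2. *We have $\pi\in\mathfrak B^u_w$ if and only if $\Pi(\pi)\subset\Pi^u_w$.*
3. *For a union $S$ of projected Richardson varieties, $H^0(S,\mathcal L_\lambda)$ has the character of $\{\pi:\Pi(\pi)\subset S\}$.*

*Proof.* (1) The two Richardson varieties have the same image under the $\mathbb P^1$-fibration of $G/B^-$ attached to $s$, since each is cut out by two Schubert conditions of which one is a union of fibers. For paths, replace every lift $z$ by $\min(z,zs)$, or conversely by $\max(z,zs)$.

(2) Suppose $\pi$ has a chain starting at $z_1\le w$. Repeated use of (1) turns $(u,z_1)$ into a pair $(u',w(\pi))$, necessarily with $u'\le u(\pi)$. Hence $\Pi(\pi)\subset\Pi^u_w$.

Conversely, we may assume $w\in W^\lambda$. Take $z$ from (R1) for the inclusion $\Pi(\pi)\subset\Pi^u_w$. Right Demazure multiplication by $z$ carries a chain for $\pi$ in $[u(\pi),w(\pi)]$ to one in $[u,w]$.

(3) For irreducible $S$ this is (2) and (P1). Both sides satisfy inclusion–exclusion, by (R2). ∎

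### 2.2. Main definitions

Our references for spherical varieties are [Kn, Ti]. Let $G/H$ be quasi-affine and spherical, and write
$$A=\mathbb C[G/H]=\bigoplus_{\lambda\in\Gamma}V_\lambda,\qquad \Lambda=\mathbb Z\Gamma .$$
The *spherical roots* generate the cone spanned by the weights $\lambda+\mu-\nu$ with $V_\nu\subset V_\lambda V_\mu$. Each is a nonnegative combination of simple roots.

**Definition 2.2.** The space $G/H$ is *balanced* if the following hold.

- **(B1)** $X^*(T)/\Lambda$ is torsion-free, and $\Gamma$ is the set of all dominant elements of $\Lambda$.
- **(B2)** If $\lambda\in\Gamma$, and a spherical root $\gamma$ has $\langle\gamma,\alpha^\vee\rangle>0$ for some $\alpha\in I_\lambda$, then $\gamma$ is supported on $I_\lambda$.

Condition (B2) holds for every symmetric space. There, $\langle\gamma,\alpha^\vee\rangle>0$ forces the restricted root of $\alpha$ to be proportional to $\gamma$, so $(\lambda,\gamma)=0$. The three spaces in Example 1.2 also satisfy (B1), so they are balanced.

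For a $B$-orbit closure $X\subset G/H$ and $v\in W$, put $v*X=\overline{BvX}$. This is the usual weak order action, and it can be computed along a reduced word of $v$. Let $\Omega_\lambda$ be the open $P_\lambda$-orbit in $G/H$.

Fix $B$-orbit closures $X,X'$ in a balanced space, and set
$$R=X\cap w_0X'.$$
Let $A(R)$ be the quotient of $A$ by the ideal of $R$. Filter $A$ and $A(R)$ by placing $V_\lambda$ in degree $\langle\lambda,2\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots.

**Definition 2.3.** A pair $u\le w\in W^\lambda$ is *admissible* if
$$(u^{-1}*X)\ \cap\ w_\lambda\big((w_\lambda w^{-1}w_0)*X'\big)\ \cap\ \Omega_\lambda\ne\emptyset. \tag{1}$$
Let $S_\lambda$ be the union of the $\Pi^u_w$ over admissible pairs. Put
$$\mathfrak B_R(\lambda)=\{\pi\in\mathfrak B(\lambda):(u(\pi),w(\pi))\text{ is admissible}\}.$$

**Theorem 2.4 (The degeneration theorem).** *If $R$ is nonempty, then $A(R)$ is a normal domain. The ring $\operatorname{gr}A(R)$ is reduced, and*
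$$\operatorname{gr}A(R)=\bigoplus_{\lambda\in\Gamma}H^0(S_\lambda,\mathcal L_\lambda).$$
*The summand indexed by $\lambda$ has the character of $\mathfrak B_R(\lambda)$.*

For a set $I$ of simple roots, let $L_I$ be its Levi subgroup. Let $\Delta_I=\prod(1-e^{-\alpha})$, the product over the positive roots of $L_I$.

**Theorem 2.5 (The crystal rule).** *Suppose $w_0X'$ is $L_I$-stable and $\mu$ is $I$-dominant. Then*
$$[e^\mu]\ \Delta_I\operatorname{ch}\mathfrak B_R(\lambda)=\#\{\pi\in\mathfrak B_R(\lambda):\pi\text{ is $I$-highest of weight }\mu\}. \tag{2}$$
*If $X$ is also $L_I$-stable, then $\bigsqcup_\lambda\mathfrak B_R(\lambda)$ is closed under the crystal operators of $L_I$, and it is the crystal of the $L_I$-module $A(R)$.*

For quivers we will need (2) in cases where $X$ is not $L_I$-stable.

## 3. The degeneration is reduced

### 3.1. Toroidal embeddings

An embedding is *toroidal* if the closure of no $B$-stable divisor of the open orbit contains a $G$-orbit. Embeddings are normal. A tilde denotes closure in the embedding $\widetilde Y$.

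**Lemma 3.1.** *Let $\widetilde Y$ be a toroidal embedding of a spherical homogeneous space whose weight lattice is saturated in $X^*(T)$. Let $X,X'$ be $B$-orbit closures in the open orbit.*

1. *If $\widetilde X\cap w_0\widetilde X'$ is nonempty, then it is normal and irreducible, and it meets the open orbit.*
2. *Let $\psi:\widetilde Y\to T'$ be a proper equivariant map to a quotient torus of $G$, with $\ker(T\to T')$ connected. Then every nonempty fiber of $\psi$ on $g\widetilde X\cap g'\widetilde X'$ is connected. The pairs $(g,g')$ for which this intersection is nonempty form a closed set.*

*Proof.* We first show that all $B$-stabilizers in $G/H$ are connected. By saturation this holds on the open $B$-orbit. Suppose $Bx$ is dense in $Px$, for a parabolic $P\supset B$, and that $B_x$ is connected. Then $B_x\backslash P_x$ is open in $B\backslash P$, so $P_x$ is connected. In particular $H$ is connected.

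For minimal $P$, the other orbits of $P_x$ on $B\backslash P=\mathbb P^1$ are therefore fixed points. Hence every other orbit $Bx'\subset Px$ has connected stabilizer, and $P\times^BBx'\to Px$ has degree one. Descending induction in the weak order now applies to all orbits.

For $y\in G/H$, the variety $V_y=\{gB:y\in gX\}$ is thus irreducible and multiplicity-free. By [Br2, Lemma 1 and Theorem 1], it is normal and degenerates flatly to a reduced Cohen–Macaulay union $V_0$ of Schubert varieties.

Consider the closure of $\{V_y\}$ in the Hilbert scheme. A $B$-fixed member has the same cycle as $V_0$ and the same Hilbert polynomial, so it equals $V_0$. Every member specializes to a $B$-fixed one. So every member is reduced and equidimensional.

Next, $\widetilde X$ meets each $G$-orbit $O$ in codimension at least $\operatorname{codim}X$. Otherwise, applying fewer than $\operatorname{codim}X$ minimal parabolics would give a proper irreducible $B$-stable subvariety that meets $G/H$ and contains $O$. It would lie in the closure of a $B$-stable divisor of $G/H$, which is impossible.

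So the fibers of $G\times^B\widetilde X\to\widetilde Y$ have dimension at most $\dim V_y$. Each limit of the $V_y$ over a point of $\widetilde Y$ is then a union of components of the fiber there. The closed graph of $y\mapsto V_y$ is therefore finite and birational over $\widetilde Y$, hence isomorphic to it. Thus $G\times^B\widetilde X\to\widetilde Y$ is flat with reduced fibers.

It follows that
$$\mathcal I=\{(y,gB,g'B):y\in g\widetilde X\cap g'\widetilde X'\}$$
is flat over the normal variety $\widetilde Y$, with reduced fibers and normal irreducible general fiber. So $\mathcal I$ is irreducible, and it is normal by Serre's criterion. Its part over the open orbit of $G/B\times G/B$ is $G\times^T(\widetilde X\cap w_0\widetilde X')$. This proves (1).

For (2), the map $\mathcal I\to T'\times G/B\times G/B$ is proper. Its image is a $G$-orbit closure, which is normal because Schubert varieties are normal. The dense orbit has connected stabilizers. So the finite part of the Stein factorization is birational, hence an isomorphism. (This use of connected stabilizers follows [BCMP].) ∎

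### 3.2. The family and its fibers

Let $\xi=2a\rho^\vee$ for a positive integer $a$, and put
$$\mathcal A=\bigoplus_{\mu\in\Gamma,\ j\ge\langle\mu,\xi\rangle}V_\mu t^j,\qquad \mathcal Y=\operatorname{Spec}\mathcal A .$$
This is an embedding of $G/H\times\mathbb C^\times$. Its fiber at $t=0$ is $Y_0=\operatorname{Spec}\operatorname{gr}A$. The $G$-orbits $O_\sigma$ of $Y_0$ correspond to the faces $\sigma$ of $\mathbb Q_{\ge0}\Gamma$.

Fix $\sigma$, and fix $\lambda\in\Gamma$ in its relative interior. Write $P=P_\lambda=LU$ and $P^-=LU^-$. Then $O_\sigma$ is a torus bundle over $G/P^-$. Its fiber $T'$ over the base point is the quotient torus of $L$ with character group $\Lambda\cap\mathbb Q\sigma$.

Put $\xi'=\xi-2a\rho_L^\vee$. This coweight is dominant and its centralizer is $L$. On $\Gamma$ we have $\xi'\le\xi$, with equality exactly on $\sigma$.

**Lemma 3.2.** *There is a toroidal embedding $\widetilde Y$ with a proper birational equivariant map $\varphi:\widetilde Y\to\mathcal Y$, such that $E=\varphi^{-1}(T')$ has the following properties.*

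1. *$E$ is a toroidal $L$-embedding of $\Omega_\lambda/U$, and $U^-$ acts trivially on it.*
2. *For a $B$-orbit closure $Z\subset G/H$, let $\widetilde Z$ be the closure of $Z\times\mathbb C^\times$. Then $\widetilde Z\cap E$ is the closure $Z_E$ of $(Z\cap\Omega_\lambda)/U$.*

*Proof.* Invariant valuations correspond to pairs $(\zeta,m)$ with $\langle\gamma,\zeta\rangle\ge0$ for all spherical roots $\gamma$. The value on $V_\mu t^j$ is $mj-\langle\mu,\zeta\rangle$. Those with a center on $\mathcal Y$ form a cone $\mathcal C$, given by the further inequalities $m\ge0$ and $\zeta\le m\xi$ on $\Gamma$.

The cone $\mathcal C$ contains $v_0=(\xi',1)$. Let $\widetilde Y$ be the toroidal embedding given by the star subdivision of $\mathcal C$ at $v_0$. It is proper over $\mathcal Y$ by Luna–Vust theory. Let $D$ be the divisor of $v_0$.

We claim that $\varphi^{-1}(O_\sigma)\subset D$. A valuation centered at $O_\sigma$ can be scaled to $(\zeta,1)$, where $\xi-\zeta$ vanishes on $\Gamma$ exactly along $\sigma$. By (B1), as functionals on $\Lambda$,
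$$\xi-\zeta=\sum_{\alpha\in I_\lambda}c_\alpha\alpha^\vee,\qquad c_\alpha\ge0 .$$
By (B2), $\langle\gamma,\zeta\rangle\ge\langle\gamma,\xi\rangle>0$ unless $\gamma$ is supported on $I_\lambda$. So every defining inequality of $\mathcal C$ that is tight at $(\zeta,1)$ is tight at $v_0$. The smallest face of $\mathcal C$ containing $(\zeta,1)$ therefore contains $v_0$. So does every cone of the subdivision containing $(\zeta,1)$. This proves the claim.

Thus $\varphi^{-1}(O_\sigma)=G\times^{P^-}E$ is open in $D$. In particular $E$ is normal and irreducible.

To find the open orbit of $D$, form $\mathcal A'\supset\mathcal A$ using $\xi'$ in place of $\xi$. The divisor $t=0$ in $\operatorname{Spec}\mathcal A'$ has valuation $v_0$. So $\operatorname{Spec}\mathcal A'$ and $\widetilde Y$ agree on the union of the open orbit and the open orbit of $D$.

Let $f\in V_\lambda$ be a highest weight vector, and invert $ft^{\langle\lambda,\xi\rangle}$. By the local structure theorem, the resulting open subset of $\operatorname{Spec}\mathcal A'$ is a trivial $U$-bundle over
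$$\operatorname{Spec}(A^U)_f\times\mathbb A^1 .$$
Here we identify $A^U[t]$ with $(\mathcal A')^U$ by multiplying $V_\mu^U$ by $t^{\langle\mu,\xi'\rangle}$. For $t\neq0$ this identification is a twist by $\xi'(t)$. Since $Z$ is stable under $U$ and $\xi'(t)$, the closure of $Z\times\mathbb C^\times$ on this chart is the preimage of $\overline{Z/U}\times\mathbb A^1$.

Grade $\mathcal A'/(t)$ by giving a vector of weight $\kappa$ in $V_\mu$ the degree $\langle\mu-\kappa,\xi'\rangle$. The part of positive degree is a $U^-$-stable ideal. The quotient is $A^U$, with trivial $U^-$-action. On our chart, the zero set of this ideal is a section of the $U$-bundle over $t=0$, and it lies over the base point of $G/P^-$. So it is the entire fiber over that point.

This identifies the open $L$-orbit of $E$ with $\Omega_\lambda/U$ and shows that $U^-$ acts trivially. It also proves (2) on that orbit.

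The variety $E$ is toroidal because $U\times E$ is open in the toroidal variety $D$. Finally, $G\times^B\widetilde Z$ is flat over $\widetilde Y$, by the proof of Lemma 3.1. So every component of $\widetilde Z\cap D$ meets the open orbit of $D$, and (2) follows. ∎

**Lemma 3.3.** *For $v\in W^\lambda$ we have $v^{-1}\widetilde Z\cap E=(v^{-1}*Z)_E$.*

*Proof.* We induct on $\ell(v)$. The case $v=e$ is Lemma 3.2.

Let $s=s_\alpha$ be simple with $sv<v$, so that $sv\in W^\lambda$. Let $L_\alpha$ be the corresponding Levi subgroup. The root subgroup $U_\alpha$ lies in $vU^-v^{-1}$, so it acts trivially on $vE$. On the curve $L_\alpha vP^-/P^-\cong\mathbb P^1$, its orbit through $svP^-$ is dense.

Put $E_1=v^{-1}\widetilde Z\cap E$ and $E_2=(sv)^{-1}\widetilde Z\cap E$. Both are $T$-stable. The variety $\widetilde Z$ contains the closure of $U_\alpha svE_2$, which is $L_\alpha vE_2$. Hence $E_2\subset E_1$.

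It follows that the part of $\widetilde{s*Z}=L_\alpha\widetilde Z$ over the curve is $L_\alpha vE_1$. Therefore $(sv)^{-1}\widetilde{s*Z}\cap E=E_1$, and the induction hypothesis applies. ∎

Let $\mathcal R\subset\mathcal Y$ be the closure of $R\times\mathbb C^\times$. By Lemma 3.1(1), $\widetilde R=\widetilde X\cap w_0\widetilde X'$ is normal and irreducible, and it maps properly and birationally onto $\mathcal R$.

**Proposition 3.4.** *The fibers of $\widetilde R\to\mathcal R$ over $O_\sigma$ are connected. A point of $O_\sigma$ over the stratum $(u,w)$ of (R1) lies in $\mathcal R$ if and only if $(u,w)$ is admissible.*

*Proof.* Consider points over $gP^-$. By Lemma 3.3 and the Bruhat decomposition, each of
$$g^{-1}\widetilde X\cap E,\qquad g^{-1}w_0\widetilde X'\cap E$$
is empty or an $L$-translate of the closure of a Borel orbit in $\Omega_\lambda/U$. Lemma 3.1(2), applied to $E\to T'$, gives connectedness. The center of $L$ preserves both sets and is transitive on $T'$. So membership in $\mathcal R$ depends only on whether they meet.

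Choose $g\in BuB^-\cap B^-wB^-$. Write $B_L=B\cap L$ and $B_L^-=B^-\cap L$. Since $w_0ww_\lambda\in W^\lambda$, the second set is
$$N_2=w_\lambda\big((w_\lambda w^{-1}w_0)*X'\big)_E ,$$
which is $B_L^-$-stable. Write $u=vz$ with $v\in W^\lambda$ and $z\in W_\lambda$. The first set is a $B_L^-$-translate of $z^{-1}N_1$, where $N_1=(v^{-1}*X)_E$. So the two sets meet exactly when $z$ belongs to
$$\mathcal S=\{h\in L:N_1\cap hN_2\ne\emptyset\}.$$

The set $\mathcal S$ is closed and is a union of double cosets $B_Lz'B_L^-$. Such a coset meets $\overline{B_LzB_L}$ exactly when $z'\le z$, that is, when its closure contains $z$. Thus $z\in\mathcal S$ if and only if $\mathcal S$ meets $\overline{B_LzB_L}$.

The last condition says that $(u^{-1}*X)_E$ meets $N_2$. By Lemma 3.1(1), this happens exactly when they meet in $\Omega_\lambda/U$, which is condition (1). ∎

In particular, for $u\le w\in W^\lambda$, the pair $(u,w)$ is admissible if and only if $\Pi^u_w\subset S_\lambda$.

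### 3.3. Proof of Theorem 2.4

Let $S$ be $\mathcal R\cap Y_0$ with its reduced structure. By Proposition 3.4, $S\cap O_\sigma$ is the full torus bundle over $S_\lambda$.

*Step 1: $S$ is seminormal and $\mathbb C[S]=\bigoplus_\lambda H^0(S_\lambda,\mathcal L_\lambda)$.*

A union of two seminormal varieties with reduced intersection is seminormal. So each $S_\lambda$ is seminormal, by (R2).

The torus $\operatorname{Hom}(\Lambda,\mathbb C^\times)$ acts on $S$ through the grading of $\operatorname{gr}A$, and hence on its seminormalization. Let $h$ be a homogeneous function on the seminormalization. Its weight $\lambda$ lies in $\Gamma$, by integrality and (B1). Let $\sigma$ be the smallest face containing $\lambda$.

View $h$ as a continuous function on $S$. A one-parameter subgroup that is zero on $\sigma$ and positive on the rest of $\Gamma$ retracts $S$ onto $S\cap\overline{O_\sigma}$ and leaves $h$ invariant. Also $h$ vanishes on $S\cap(\overline{O_\sigma}\setminus O_\sigma)$, because of its weight. So $h$ is determined by its restriction to $S\cap O_\sigma$.

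That restriction is regular, since $S_\lambda$ is seminormal. It is therefore a section of $\mathcal L_\lambda$ on $S_\lambda$, and it comes from $V_\lambda$ by (R2). This proves Step 1.

*Step 2: $\mathcal R$ is normal with special fiber $S$.*

Varying $a$ amounts to the base change $t\mapsto t^a$. For sufficiently divisible $a$, the normalization $\mathcal R^\nu$ has reduced special fiber. (This is the device underlying the branchvarieties of [AK].)

For each $\sigma$, the map $\widetilde R\to\mathcal R$ factors through a surjection onto $\mathcal R^\nu$. By Proposition 3.4, the special fiber of $\mathcal R^\nu$ thus maps bijectively onto $S$. This finite map is an isomorphism, by Step 1.

So the cokernel of $\mathcal A\to\mathbb C[\mathcal R^\nu]$ vanishes modulo $t$. It is graded and bounded below, so it is zero. This proves Step 2.

Finally, $\mathbb C[\mathcal R]/(t)=\operatorname{gr}A(R)$ and $\mathbb C[\mathcal R][t^{-1}]=A(R)[t^{\pm1}]$. The character statement is Lemma 2.1(3). ∎

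## 4. Proof of the crystal rule

We prove Theorem 2.5 in three steps. Call $w$ *$I$-maximal* if $s_iw<w$ for all $i\in I$.

*Step 1: $\mathfrak B_R(\lambda)$ is a union of sets $\mathfrak B^u_w$ with $w$ $I$-maximal.*

By Lemma 2.1(2), it suffices to show that $\Pi^u_{w'}\subset S_\lambda$ implies $\Pi^u_{s_iw'}\subset S_\lambda$ whenever $i\in I$ and $s_iw'>w'$. Write $w'=wz$ with $w\in W^\lambda$ and $z\in W_\lambda$. By Lemma 2.1(1), we may remove $z$ from both pairs at the cost of changing $u$. So assume $w'=w$.

If $s_iw\in W^\lambda$, then (1) is the same condition for $w$ and for $s_iw$, because $w_0X'$ is $s_i$-stable.

Otherwise $s_iw=ws_\alpha$ with $\alpha\in I_\lambda$. The second variety in (1) equals $\overline{Uw^{-1}w_0X'}$, and it is then $L_\alpha$-stable. Put $u'=\min(u,us_\alpha)$. Since $u^{-1}*X\subset L_\alpha(u'^{-1}*X)$, the pair $(u',w)$ is admissible. Now $\Pi^{u'}_w=\Pi^u_{ws_\alpha}$.

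*Step 2: for $I$-maximal $w$, the set $\mathfrak B^u_w$ meets each $I$-component $C$ of $\mathfrak B(\lambda)$ in an opposite Demazure crystal, or not at all.*

By (P2), $\pi\in\mathfrak B^u_w$ if and only if $[w\rho]\cdot\pi$ lies in the copy of $\mathfrak B^u_{w_0}(\lambda+\rho)$ inside the Cartan component. By (P3), that set is a disjoint union of opposite Demazure crystals for $L_I$.

The weight $w\rho$ is regular and antidominant for $L_I$. Apply (P2) to $L_I$. It shows that $\pi\mapsto[w\rho]\cdot\pi$ sends $C$ into a single $I$-component, and that preimages of opposite Demazure crystals are opposite Demazure crystals. This proves Step 2.

*Step 3: counting.*

An intersection of opposite Demazure crystals is a union of such crystals. So by inclusion–exclusion it suffices to prove (2) for one opposite Demazure crystal $\mathfrak D\subset C$ of $L_I$.

The constant term of $\Delta_IF$ is unchanged when $F$ is replaced by its opposite Demazure transform
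$$\frac{F-e^{\alpha_i}s_iF}{1-e^{\alpha_i}},\qquad i\in I.$$
On the character of an opposite Demazure crystal, it therefore takes the same value as on the lowest weight alone. That value is $1$ for the trivial crystal and $0$ otherwise.

By (P3), $[e^\mu]\Delta_I\operatorname{ch}\mathfrak D$ thus counts the trivial components in $\mathfrak D\cdot[-\mu]$. These are the paths $\pi\cdot[-\mu]$ with $\pi\in\mathfrak D$ highest of weight $\mu$. This proves (2).

By Steps 1 and 2, $\mathfrak B_R(\lambda)$ is closed under the lowering operators of $L_I$. If $X$ is $L_I$-stable, so is $S_\lambda$, and the character is $s_i$-symmetric for each $i\in I$. This forces every $i$-string that meets $\mathfrak B_R(\lambda)$ to lie in it. The last assertion now follows from Theorem 2.4. ∎

## 5. Split flags

Fix nonnegative integers $n_1,\dots,n_l$ with sum $N$, at least two of them nonzero. Fix an index $c$ and write $n_c=p+q$.

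A *split flag* is a flag $\Phi_\bullet$ in $\mathbb C^N$ with $\dim\Phi_j/\Phi_{j-1}=n_j$, together with subspaces $\Phi^\pm$ such that
$$\Phi^+\cap\Phi^-=\Phi_{c-1},\qquad\Phi^++\Phi^-=\Phi_c,\qquad\dim\Phi^+/\Phi_{c-1}=p .$$
We let $GL_N$ act on $\mathbb C^N$ by inverse transpose. Then the coordinate functions have weights $\varepsilon_i$, and $B$ preserves the subspaces $\langle e_i,\dots,e_N\rangle$.

Let $\mathcal L=\bigotimes_{j<l}\det\Phi_j^*$. Its weight $\chi$ has the entry $l-j$ repeated $n_j$ times. For a partition $\nu$ with at most $\min(p,q)$ parts, let $\widehat\nu\in\mathbb Z^N$ equal
$$(\nu_1,\nu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$$
on the $c$-th group of coordinates and zero elsewhere. By the Cartan–Helgason and Borel–Weil theorems,
$$H^0(\mathcal L^k)=\bigoplus_{\nu:\ k\chi+\widehat\nu\ \text{dominant}}V_{k\chi+\widehat\nu}.$$

Take $G/H$ to be the $\mathbb C^\times$-bundle associated with $\mathcal L$, where $G=GL_N\times\mathbb C^\times$. It is quasi-affine, being affine over a punctured cone over a flag variety. The displayed formula gives (B1).

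Its spherical roots are those of $GL_{n_c}/(GL_p\times GL_q)$. Number the simple roots within the $c$-th group, and put $d=\min(p,q)$. If $d>0$, the spherical roots are
$$\alpha_i+\alpha_{n_c-i}\quad(i<d),\qquad\alpha_d+\dots+\alpha_{n_c-d}.$$
The hypothesis of (B2) says $\nu_i=\nu_{i+1}$ in the first case and $\nu_d=0$ in the second. Either way its conclusion holds. So this space is balanced.

**Words.** The $B$-orbits are indexed by *words* of length $N$ with $n_j$ letters $j$, in which the letters $c$ carry a *clan*. That is, some of them are joined in pairs by arcs, and the others carry signs, with $\#(+)-\#(-)=p-q$. The letters record the position of $\Phi_\bullet$ relative to the flag preserved by $B$. The clan records the position of the splitting relative to the induced flag on $\Phi_c/\Phi_{c-1}$ [Ya].

The word $s_i*\eta$ is obtained from $\eta$ as follows. Write $\bar i$ for the mate of position $i$, with $\bar i=i$ at a sign.

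- If the letters at $i$ and $i+1$ differ, put them in increasing order.
- If they carry opposite signs, replace the signs by an arc.
- If both are $c$, at least one ends an arc, and $\bar i<\overline{i+1}$, swap them.
- Otherwise do nothing.

The word $\eta^\circ$ of the open orbit is weakly increasing and has $d$ nested arcs surrounding all its signs.

Let $\lambda=k\chi+\widehat\nu$ with $k>0$. A *level* of $\lambda$ is a maximal interval $J$ on which $\lambda$ is constant. Among the last $i$ positions of $J$, let $m_j(\eta,J,i)$ count the letters $\le j$. Let $m_\pm(\eta,J,i)$ count the signs $\pm$ there, together with the arcs having both ends there.

**Definition 5.1.** Words $\eta_1,\eta_2$ are *$\lambda$-compatible* if $w_\lambda*\eta_1=w_\lambda*\eta_2=\eta^\circ$ and
$$m_x(\eta_1,J,i)+m_x(\eta_2,J,|J|-i)\le m_x(\eta^\circ,J,|J|) \tag{3}$$
for all levels $J$, all $0\le i\le|J|$, and all $x\in\{+,-,1,\dots,l\}$.

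**Proposition 5.2.** *Let $Z_1,Z_2$ have words $\eta_1,\eta_2$. Then $Z_1\cap w_\lambda Z_2\cap\Omega_\lambda\neq\emptyset$ if and only if the words are $\lambda$-compatible.*

*Proof.* The equalities in Definition 5.1 say that both varieties meet $\Omega_\lambda$. Assume this. We ignore the factor $\mathbb C^\times$, which preserves all orbits.

Pass to the associated graded for the flag preserved by $P_\lambda$. This identifies $\Omega_\lambda/U$ with a product $K_1\times K_2$, where:

- $K_1$ is the space of splittings of the central level, the one on which $\widehat\nu$ has its middle zeros;
- $K_2$ records a subspace in each level of $\eta^\circ$ containing two different letters, and an isomorphism between the $c$-parts of each pair of levels joined by arcs.

The Borel orbits are products accordingly. The numbers $m_x$ are dimensions of intersections with coordinate subspaces. Since $w_\lambda$ reverses each level, the two coordinate subspaces in (3) are complementary. So (3) is necessary.

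Assume (3), and consider $K_2$. An orbit prescribes Schubert cells for the subspaces, and relative positions of the induced flags under the isomorphisms. Flags have limits, so an orbit closure maps onto a product of Grassmannian Schubert varieties. By (3), the images of our two varieties share a $T$-fixed point. Over this point the two fibers are nonempty and closed, and they are stable under opposite Borel subgroups. Each contains the closed Bruhat cell, hence the diagonal isomorphisms. So they meet.

Now consider $K_1$, with central level $J$ of signature $(p',q')$. Put
$$h(i)=\max\{m_+(\eta_1,J,i),\ i-q'+m_-(\eta_2,J,|J|-i)\}.$$
This function rises from $0$ to $p'$ in steps of $0$ or $1$. Take the coordinate splitting with $h(i)$ plus signs among the last $i$ positions. By (3), it satisfies all the lower bounds $m_\pm$ imposed by $\eta_1$, and those imposed by $\eta_2$ from the other end. For a coordinate splitting, these bounds characterize membership in an orbit closure [Wy]. So it lies in both varieties. ∎

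**Tableaux.** By (P2), we may replace paths by semistandard tableaux $T$ with entries at most $N$. A *lift* of a column $C$ is a permutation whose first $|C|$ values form the set $C$.

Reading the columns from left to right, take at each step the least lift weakly above the previous one in Bruhat order. The last lift is $w(T)$. Then read from right to left, starting at $w(T)$, and take the greatest lift weakly below the previous one. The last lift is $u(T)$.

## 6. The ballot rule for type D quiver loci

Let $M$ be a representation of a type D quiver, with dimensions $d_v$ and orbit closure $\mathfrak X_M$. For dominant weights $\mu=(\mu_v)$, let $c_\mu(M)$ be the multiplicity in $\mathbb C[\mathfrak X_M]$ of the product of rational Schur modules $\boxtimes_vS_{\mu_v}(M_v^*)$.

### 6.1. Normal forms

Three operations reduce the problem to two orientations.

First, transposing all maps dualizes $\mu$.

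Second, as in [KR1], we can split a vertex $v$ into $v''\to v'$, place the identity on the new arrow $e$, and distribute the old arrows between $v'$ and $v''$. Where $\det e\ne0$, the new orbit closure is $GL_{d_v}\times\mathfrak X_M$. So $c_\mu(M)$ is the new multiplicity with weight $\mu_v+(h^{d_v})$ at $v'$ and $((-h)^{d_v})$ at $v''$. Here $h$ is any integer at least the degree in which $\mu$ can occur, since $(\det e)^h$ then clears all denominators. That degree is determined by $\mu$, as the quiver is a tree.

Third, at a leaf $a$ that is a source, we can add a simple summand to $M$ and pad $\mu_a$ with a zero. Deleting the new column maps the new orbit closure onto the old one. So the two rings have the same weight spaces for weights that vanish on that column, and $c_\mu$ is unchanged.

Consider the zigzag
$$x_1\to y_1\leftarrow x_2\to y_2\leftarrow\dots\leftarrow x_m\to y_m,$$
where zero spaces are allowed and $y_m$ may be omitted. By the three operations, we may assume one of the following.

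- **(I)** The quiver is the zigzag with $x_1$ replaced by two sources $a,b$. Put $M_{x_1}=M_a\oplus M_b$.
- **(II)** The quiver is the zigzag together with arrows $a\xrightarrow{f}x_1\xrightarrow{g}b$, and $r=\operatorname{rank}(gf)<d_a$.

### 6.2. Statement of the rule; an example

**Blocks.** Identify $\bigoplus_vM_v$ with $\mathbb C^N$ by listing the *blocks* of coordinates in the order
$$(a),\ x_1,\dots,x_m,\ y_m,\dots,y_1,\ (b).$$
Parenthesized blocks occur only in case (II). We discard the trivial case of a single nonzero block. In case (I), shuffle the coordinates of $M_a$ and $M_b$ inside the block $x_1$ so that $\mu$ weakly decreases there. We now regard $\mu$ as an element of $\mathbb Z^N$.

Let $j(v)\in\{1,\dots,l\}$ be the position of $v$ in the second list
$$x_m,\dots,x_2,\ (a),\ x_1,\ (b),\ y_1,\dots,y_m ,$$
and put $c=j(x_1)$. Let $\omega\in\mathbb Z^N$ equal $l-j(v)$ on the block $v$.

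We use split flags with $n_{j(v)}=d_v$, and with $(p,q)=(d_a,d_b)$ in case (I). In case (II) we alter three of the sizes, taking
$$(n_{c-1},n_c,n_{c+1})=(d_a-r,\ d_{x_1}+2r,\ d_b-r),\qquad(p,q)=(r,\ d_{x_1}+r).$$

**The word $\eta$.** Write $j(v)$ throughout each block $v$. In case (I), give the coordinates of $M_a$ the sign $+$ and those of $M_b$ the sign $-$. In case (II), give the block $x_1$ the sign $-$. Then change the last $r$ letters of $a$ and the first $r$ letters of $b$ to $c$, and join them by nested arcs.

**The word $\eta'$.** Restrict each indecomposable summand of $M$ to the zigzag, and decompose it into intervals. An interval with vertices $v_1,\dots,v_h$, in zigzag order, contributes the letter $j(v_i)$ to the block $v_{i-1}$ for $i\ge2$. It also contributes the letter $j(v_1)$ to the block $v_h$. When $v_1=x_1$, call this last letter *special*.

In case (I), a summand with one special letter gives it the sign $+$ or $-$ according as it contains $a$ or $b$. A summand with two joins them by an arc. In case (II), use the following table.

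| dimensions of the summand at $a,x_1,b$ | put in block $a$ | special letters become | put in block $b$ |
|---|---|---|---|
| $1,0,0$ | $c-1$ | | |
| $0,0,1$ | | | $c+1$ |
| $0,1,0$ | | $-$ | |
| $1,1,0$ | $-$ | $c-1$ | |
| $0,1,1$ | | $c+1$ | $-$ |
| $1,1,1$ | $-$ | $+$ | $-$ |
| $1,2,1$ | $-$ | an arc | $-$ |

Order each block arbitrarily and reverse the whole word. Then apply the operators $s_i*$ internal to the reversed blocks until nothing changes. The result is $\eta'$.

**Theorem 6.1 (The type D multiplicity rule).** *Let $k\ge\max(1,N\sum_i|\mu_i|)$. Then $c_\mu(M)$ is the number of semistandard tableaux $T$ such that:*

1. *$T$ has shape $\lambda=k\chi+\widehat\nu$ for some $\nu$, and content $k\omega+\mu$;*
2. *the reverse reading word of $T$, restricted to the entries in any one block, is a ballot word;*
3. *the words $u(T)^{-1}*\eta$ and $(w_\lambda w(T)^{-1}w_0)*\eta'$ are $\lambda$-compatible.*

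These conditions can be checked in polynomial time. So type D multiplicities lie in $\#\mathsf P$, with the quiver, $M$ and $\mu$ all part of the unary input.

**Example 6.2.** Return to Example 1.1, with vectors $v_1,v_2,v_3$ at the vertices $a,b,x_2$. Take $\mu=(0,-1,-1,1,1)$, the weight of $p_{23}$. Then
$$\chi=(2,1,1,0,0),\qquad\omega=(1,1,2,0,0),\qquad\eta=(+,-,1,3,3).$$
For the locus $p_{23}=0$ we get $\eta'=(1,+,-,3,3)$. For $p_{13}=0$ we get $\eta'=(1,-,+,3,3)$.

We illustrate with $k=1$, which is below the general bound but already gives the correct values here. Listed by rows, the tableaux satisfying (1) and (2) are
$$13/4/5,\qquad14/35,\qquad14/3/5 .$$
For the first two, $w_\lambda*(u(T)^{-1}*\eta)\ne\eta^\circ$. The third has $w(T)=41523$ and $u(T)=31524$, and its two words are $(1,+,-,3,3)$ and $\eta'$.

For $p_{23}=0$, inequality (3) fails on the level $\{2,3\}$, with $x=-$ and $i=1$. For $p_{13}=0$, all the inequalities hold. So the counts are $0$ and $1$, as they should be.

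### 6.3. Proof of Theorem 6.1

Let $L_I$ be the Levi subgroup defined by the blocks. Let $P_I^-\supset B^-$ be the stabilizer of the flag $F$ of partial sums of blocks. Let $\Psi_j$ be the sum of the blocks $v$ with $j(v)\le j$.

We extend the Zelevinsky map of [KR1]. Let $Z\in\operatorname{End}(\mathbb C^N)$ be the sum of the zigzag maps of $M$, and define a split flag $\iota(M)$ as follows.

- In case (I), put $\Phi_j=(1+Z)\Psi_j$. Split $\Phi_c/\Phi_{c-1}\cong M_{x_1}$ as $M_a\oplus M_b$.
- In case (II), put $\Phi_j=(1+Z)\Psi_j$ for $j\ne c-1,c$. Let $\Phi^+$ and $\Phi^-$ correspond to $\operatorname{graph}f$ and $M_a\oplus\operatorname{graph}g$ in $\Phi_{c+1}/\Phi_{c-2}\cong M_a\oplus M_{x_1}\oplus M_b$.

The map $\iota$ is equivariant and compatible with direct sums. Row reduction on an interval gives the letters prescribed above, and the table follows by inspecting the seven listed subquotients. Hence, if $X$ and $X'$ have words $\eta$ and $\eta'$, then
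$$w_0X'=\overline{P_I^-\,\iota(M)}.$$

Let $\mathsf p\in H^0(\mathcal L)$ be the product, over $j<l$, of the Plücker coordinate of $\Phi_j$ indexed by $\Psi_j$. In case (II), use $\Phi^+,\Phi^-$ in place of $\Phi_{c-1},\Phi_c$. This is legitimate because
$$\det\Phi^+\otimes\det\Phi^-\cong\det\Phi_{c-1}\otimes\det\Phi_c .$$
The section $\mathsf p$ has weight $\omega$.

The locus $X_{\mathsf p}$ where $\mathsf p\ne0$ has the following description.

- In case (I), $Z$ is an arbitrary map from the $x$-blocks to the $y$-blocks. The splitting ranges over the orbit of $M_a\oplus M_b$ under $B\cap GL(M_{x_1})$.
- In case (II), $Z$ may also have components $a\to y_j$ and $x_i\to b$ for $i\ge2$. The subspaces $\Phi^\pm$ correspond to graphs of maps $(f,z_1):M_a\to M_{x_1}\oplus M_b$ and $(z_2,g):M_a\oplus M_{x_1}\to M_b$. The only constraint is $\operatorname{rank}(z_2+gf-z_1)=r$.

**Lemma 6.3.** *A point of $X_{\mathsf p}$ that lies in $P_I^-\iota(M)$ lies in $L_I\,\iota(M)$.*

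*Proof.* The dimensions $\dim(\Phi_j\cap F_i)$ are constant on $P^-_I$-orbits. In case (II), they force $M_a\subset\Phi_{c+1}$ and force $\Phi_{c-2}$ to project to zero in $M_b$. So the extra components of $Z$ vanish.

In both cases, these dimensions give the ranks of the following submatrices of $Z$:
$$x_{\ge i}\to y_{\le j},\qquad x_{\le i}\to y_{\ge j},\qquad x_{[i,j]}\to\text{all }y,\qquad\text{all }x\to y_{[i,j]} .$$
The first two families force $Z$ to be supported on the zigzag. Together, the four give the rank of every interval of the zigzag. These ranks determine a type A representation up to isomorphism [KR1]. So after acting by $L_I$, we may assume that $Z$ comes from $M$.

The flag $F$ induces a flag on $M_{x_1}$. It filters the interval summands containing $x_1$ by their other endpoint, in the order $x_1,\dots,x_m,y_m,\dots,y_1$. Each such interval maps to every earlier one by a morphism that is nonzero at $x_1$. So every automorphism of this flag extends to an automorphism of the zigzag representation.

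In case (I), the two splittings are conjugate under an automorphism of the induced flag, and we are done.

In case (II), the induced flag on $M_a\oplus M_{x_1}\oplus M_b$ passes through $M_a$ and $M_a\oplus M_{x_1}$. This forces $z_1=z_2=0$. The two pairs $(\operatorname{im}f,\ker g)$ are then conjugate under an automorphism of the flag on $M_{x_1}$. Such a pair determines $(f,g)$ up to $GL(M_a)\times GL(M_b)$. ∎

By Theorem 2.4, $R=X\cap w_0X'$ is irreducible. It contains $\iota(M)$, so the set in Lemma 6.3 is dense in it. Put $C_k=\mathsf p^{-k}A(R)_k$, where $k$ denotes the power of $\mathcal L$. By Theorems 2.4 and 2.5 and Proposition 5.2, the number of tableaux in Theorem 6.1 is
$$[e^\mu]\ \Delta_I\operatorname{ch}C_k . \tag{4}$$

*Case (II).* Here $L_I$ is the base change group, and the orbit of $\iota(M)$ is dense in $R$.

Replace $\operatorname{rank}=r$ by $\operatorname{rank}\le r$ in the description of $X_{\mathsf p}$. This gives the product of an affine space and a determinantal variety, which is normal. The added locus is empty or has codimension $d_a+d_b-2r+1\ge2$. So regular functions on $X_{\mathsf p}$ extend across it, and $C_k\subset\mathbb C[\mathfrak X_M]$.

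Each matrix entry is a ratio of Plücker coordinates and lies in $C_1$. So $C_k$ contains all functions of degree at most $k$, and hence the whole $\mu$-isotypic component. By the Weyl character formula, (4) equals $c_\mu(M)$.

*Case (I).* Let $U_1$ be the unipotent radical of $B\cap GL(M_{x_1})$. Let $U_0\subset U_1$ be the subgroup preserving $M_a$ and $M_b$. By Lemma 6.3, there is a $T$-equivariant isomorphism
$$R_{\mathsf p}=U_1\times^{U_0}\iota(\mathfrak X_M)\cong(U_1/U_0)\times\mathfrak X_M .$$
The functions on $U_1/U_0$ have character $\prod(1-e^{-\alpha})^{-1}$. The product runs over the positive roots linking a coordinate of $M_a$ to one of $M_b$. Removing these factors from $\Delta_I$ leaves the Weyl denominator of the base change group. Therefore
$$c_\mu(M)=[e^\mu]\ \Delta_I\operatorname{ch}\mathbb C[R_{\mathsf p}]. \tag{5}$$

It remains to compare (4) with (5). The ring $\mathbb C[R_{\mathsf p}]$ contains $C_k$. It is generated by the entries of $Z$ and the off-diagonal entries of the involution $\theta$ that defines the splitting.

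All these generators lie in $C_1$. For $Z$ this is clear. An entry of $\theta$ pairs a functional vanishing on $\Phi_{c-1}$ with $\theta$ applied to a vector of $\Phi_c$. These two have as denominators the factors of $\mathsf p$ for $\Phi_{c-1}$ and $\Phi_c$.

Put $\|\mu\|=\sum|\mu_i|$. A monomial contributing to (5) has degree at most $\|\mu\|$ in $Z$. The entries of $\theta$ have negative roots as weights, so comparing heights bounds its degree in $\theta$ by $(N-1)\|\mu\|$. The monomial therefore lies in $C_k$, and (4) equals (5). ∎

## 7. Concluding remarks

The objects in [PSY] and [CHY] are monomials, while ours are tableaux of a variable shape $k\chi+\widehat\nu$. The partition $\nu$ records the filtration by which we degenerate. Setting $M_b=0$ in Theorem 6.1 gives a rule in type A, and it would be interesting to relate it bijectively to that of [CHY].

Two cases lie outside our results. The space $GL_n/O_n$ fails (B1), and its orbit closures need not be multiplicity-free. For quivers of type E we know no model inside a balanced spherical variety, and we do not obtain a rule.
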